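\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\Hec}{\mathcal{DH}^{ec}_\Lambda(\tA)}
\newcommand{\Hcl}{\mathcal{DH}^{cl}_\Lambda(\tA)}
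\newcommand{\HQ}{\mathcal{DH}^{\tilde cl}_\Lambda(\A)}
\newcommand{\Aq}{\A_q(\Lambda,\widetilde B)}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\ls}[1]{{}^{*}#1}

\begin{document}

\title[Hall algebra realizations of quantum cluster algebras]{A short proof of the Hall algebra realization\\ of acyclic quantum cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a finite acyclic valued quiver $Q$, Fu and Zhang attach a Hall algebra modelled on the cluster category. They prove that the quantum cluster algebra of $Q$ is isomorphic to the exceptional subalgebra of this Hall algebra, and to the whole Hall algebra when $Q$ is of Dynkin type.

We give a short proof of their theorem by showing that the quantum cluster character is injective on the whole Hall algebra. The proof uses no presentation of the quantum cluster algebra and no basis of either algebra. It also shows that one of the two families of relations in the definition is redundant. As an application, we remove the Dynkin hypothesis.
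\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The cluster algebras of Fomin and Zelevinsky \cite{FZ} are categorified, in the acyclic case, by the cluster categories of \cite{BMRRT}. Caldero--Chapoton \cite{CC} and Caldero--Keller \cite{CK} noticed that cluster characters multiply much as the basis elements of a Hall algebra do. This raised the problem of realizing a cluster algebra as a Hall algebra of its cluster category.

For the quantum cluster algebras of Berenstein and Zelevinsky \cite{BZ}, characters were defined by Rupel \cite{Rup1} and Qin \cite{Qin}. Rupel \cite{Rup2} proved that the characters of exceptional representations of an acyclic valued quiver are the non-initial quantum cluster variables. The character is an algebra homomorphism on the dual Hall algebra \cite{DS,BR}, and it extends to larger Hall algebras which account for the initial variables \cite{DXZ,FPZ}. Chen, Ding and Zhang \cite{CDZ} work with a subalgebra of To\"en's derived Hall algebra \cite{Toen}, and identify in it the shifted projectives with the corresponding shifted injectives. They obtain a quotient algebra $\HH$ and a homomorphism $\varphi$ from $\HH$ to the quantum torus.

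Recently, Fu and Zhang \cite{FuZh} divided $\HH$ by a further ideal $\mathfrak I$ and proposed $\Hcl=\HH/\mathfrak I$ as the Hall algebra of the cluster category. Here $\tA$ is the representation category of a quiver $\tQ$ obtained by adding frozen vertices to $Q$, and $Q$ itself determines a subalgebra $\HQ$. Their main theorem \cite[Theorems 4.10, 4.16 and Corollary 4.18]{FuZh} says that the quantum cluster algebra $\Aq$ is isomorphic to the exceptional subalgebra of $\HQ$, and to all of $\HQ$ in Dynkin type. For the first assertion they derive a presentation of $\Aq$ from the standard monomial basis of \cite{BZ} and verify its relations in the Hall algebra. For the second they construct a spanning set of the Hall algebra and compare it with the quantum cluster monomials.

\subsection{Goal}
Our goal is to deduce both assertions (Theorem \ref{main}) from a single fact: \emph{the homomorphism $\varphi$ is already injective on $\HH$} (Theorem \ref{inj}).

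The reason is as follows. Filter $\HH$ by dimension vectors. Multiplication by the initial variable $x_i$ lowers every degree whose support contains $i$. A nonzero element of least degree in $\Ker\varphi$ is therefore annihilated by all the $x_i$ with $i$ in the support of that degree. If the support contains an arrow, the exchange relations force the element to vanish. If it does not, the degree is the dimension vector of only one representation, and the denominator of its character cannot cancel. The argument with the arrow is a noncommutative form of Muller's lemma that covering pairs are relatively prime \cite[Section 5]{Mul}.

Besides standard facts on hereditary algebras and the multiplication rules of the derived Hall algebra, we quote two results: that $\varphi$ is a homomorphism, and Rupel's theorem. Both are also used in \cite{FuZh}, and we need the second only to name the image of the exceptional subalgebra. No result of \cite{FuZh} is used, nor is the cluster multiplication theorem of \cite{CDZ}.

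The proof gives more than the original statement. It shows that $\mathfrak I=0$, and a further argument shows that $\HQ\cong\Aq$ for every acyclic $Q$ (Theorem \ref{all}). In particular, the character of every representation of $Q$ lies in $\Aq$. With invertible frozen variables, this last fact was proved for finite type by Ding \cite{Ding}, and for valued quivers of finite type or rank two by Ding and Sheng \cite{DS}.

\subsection{Organization}
Section 2 collects the definitions and the quoted results. In Section 3 a double count shows that $\varphi$ vanishes on $\mathfrak I$. Section 4 proves injectivity and the theorem of Fu and Zhang. Section 5, on which the earlier sections do not depend, removes the Dynkin hypothesis and gives bases.

\subsection{Convention and Notation}
Representations are finite-dimensional over the finite field $\mathbb F_q$. We put $v=\sqrt q$, and the Hall algebras and quantum tori are algebras over $\mathbb Q(v)$. We write $s\doteq t$ if $s$ is a nonzero scalar multiple of $t$. The dimension vectors of representations $M,N,U,\dots$ are written $\bv m,\bv n,\bv u,\dots$, and $m_i$ is the $i$-th coordinate of $\bv m$. The Euler form is $\lr{\bv m,\bv n}=\dim_{\mathbb F_q}\Hom(M,N)-\dim_{\mathbb F_q}\Ext^1(M,N)$. A representation is \emph{rigid} if it has no self-extensions, and \emph{exceptional} if it is also indecomposable. The standard basis of $\Z^m$ is $e_1,\dots,e_m$, and $0\in\N$.

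\section{Preliminaries}
This section fixes the setting, which is that of \cite{CDZ,FuZh}.

\subsection{Quantum cluster characters}
Let $\tQ$ be an acyclic valued quiver with vertices $1,\dots,m$ and valuations $d_1,\dots,d_m$, and let $Q$ be its full subquiver on $1,\dots,n$. The case $n=m$ is allowed. Let $\A\subseteq\tA$ be their categories of representations. Denote by $S_i,P_i,I_i$ the simple, indecomposable projective and indecomposable injective objects of $\tA$ at $i$. We write $i\to j$ if $\Ext^1(S_i,S_j)\ne0$.

Define $m\times m$ matrices $R=(r_{ij})$, $R'=(r'_{ij})$ and $B=R'-R$ by
\[
d_ir_{ij}=\dim_{\mathbb F_q}\Ext^1(S_j,S_i),\qquad d_ir'_{ij}=\dim_{\mathbb F_q}\Ext^1(S_i,S_j).
\]
Thus $Re_j\in\N^m$ is supported exactly on the vertices $k$ with $j\to k$, and $R'e_j\in\N^m$ exactly on the vertices $i$ with $i\to j$. Moreover,
\begin{equation}\label{rad}
\rad P_j\cong\bigoplus_kP_k^{\oplus r_{kj}},\qquad I_j/S_j\cong\bigoplus_iI_i^{\oplus r'_{ij}}.
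\end{equation}
For $\alpha\in\Z^m$ put $\alpha^*=\alpha-R\alpha$ and $\ls\alpha=\alpha-R'\alpha$, so that $\lr{\alpha,e_i}=d_i(\alpha^*)_i$ and $\lr{e_i,\alpha}=d_i(\ls\alpha)_i$. For $P=P_i$ and $I=I_i$ we have $\bv p^*=e_i=\ls{\bv i}$.

As in \cite{CDZ,FuZh}, the extension $\tQ$ is chosen so that there is a skew-symmetric integer matrix $\Lambda$ with $\Lambda B=-\operatorname{diag}(d_1,\dots,d_m)$. For the associated bilinear form this gives
\begin{equation}\label{form}
B\alpha=\alpha^*-\ls\alpha,\qquad
\Lambda(B\alpha,\beta^*)=\lr{\beta,\alpha},\qquad
\Lambda(B\alpha,\ls\beta)=\lr{\alpha,\beta}.
\end{equation}

The quantum torus $\mathcal T_\Lambda$ has basis $X^\gamma$, $\gamma\in\Z^m$, with $X^\gamma X^\delta=v^{\Lambda(\gamma,\delta)}X^{\gamma+\delta}$. It is a domain. The \emph{exponents} of an element are the $\gamma$ for which $X^\gamma$ has a nonzero coefficient in it. For $M,I,P\in\tA$ with $I$ injective and $P$ projective, the \emph{quantum cluster character} is the following sum over subrepresentations:
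\[
X_{I[-1]\oplus M\oplus P[1]}=\sum_{U\subseteq M}v^{\lr{\bv p-\bv u,\bv m-\bv u-\bv i}}X^{(\bv p-\bv u)^*-\ls{(\bv m-\bv u-\bv i)}}.
\]
In particular $X_{P_i[1]}=X_{I_i[-1]}=X^{e_i}$, and the exponents of $X_M$ are the vectors
\begin{equation}\label{exp}
-\bv m+R\bv u+R'(\bv m-\bv u),\qquad U\subseteq M.
\end{equation}

Let $\widetilde B$ consist of the first $n$ columns of $B$. The quantum cluster algebra $\Aq\subseteq\mathcal T_\Lambda$, specialized at $q$, is generated by the quantum cluster variables of the compatible pair $(\Lambda,\widetilde B)$. The frozen variables are included and are not inverted.

\begin{theorem}[{\cite[Theorem 1.1]{Rup2}}]\label{rupel}
The non-initial quantum cluster variables are the $X_M$ with $M\in\A$ exceptional. Hence these elements and $X^{e_1},\dots,X^{e_m}$ generate $\Aq$.
\end{theorem}

\subsection{Hall algebras associated to cluster categories}
Let $\Hec$ be the subalgebra of the $\Lambda$-twisted derived Hall algebra of $\tA$ with basis $u_{I[-1]\oplus M\oplus P[1]}$, indexed by the isomorphism classes of the objects above \cite[Section 4.2]{CDZ}. We write its product by juxtaposition and use only the following rules. First,
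\begin{equation}\label{H1}
\begin{gathered}
u_{I[-1]\oplus M\oplus P[1]}\doteq u_{I[-1]}u_Mu_{P[1]},\\
u_{(I\oplus I')[-1]}\doteq u_{I[-1]}u_{I'[-1]},\qquad u_{(P\oplus P')[1]}\doteq u_{P[1]}u_{P'[1]}.
\end{gathered}
\end{equation}
Next, let $\Ext^1(M,N)_L$ be the set of extension classes with middle term $L$, and let $K_f$ and $C_f$ be the kernel and cokernel of a morphism $f$. Then
\begin{align}
u_Mu_N&=v^{\Lambda(\bv m^*,\bv n^*)}\sum_{[L]}\frac{|\Ext^1(M,N)_L|}{|\Ext^1(M,N)|}\,u_L,\label{H2}\\
u_Mu_{I[-1]}&=v^{-\Lambda(\bv m^*,\bv i^*)-2\lr{\bv m,\bv i}}\sum_{f:M\to I}v^{\Lambda(\bv c_f^*,\bv k_f^*)}\,u_{C_f[-1]}u_{K_f},\label{H3}\\
u_{P[1]}u_M&=v^{-\Lambda(\bv p^*,\bv m^*)-2\lr{\bv p,\bv m}}\sum_{f:P\to M}v^{\Lambda(\bv c_f^*,\bv k_f^*)}\,u_{C_f}u_{K_f[1]}.\label{H4}
\end{align}

\begin{theorem}[{\cite[Theorem 4.8]{CDZ}}]
The linear map $\Hec\to\mathcal T_\Lambda$ sending $u_{I[-1]\oplus M\oplus P[1]}$ to $X_{I[-1]\oplus M\oplus P[1]}$ is an algebra homomorphism.
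\end{theorem}

Let $\HH$ be the quotient of $\Hec$ by the relations $u_{P[1]}=u_{\nu P[-1]}$, where $P$ is projective and $\nu$ is the Nakayama functor. It is denoted by $\mathcal{DH}^{cl_1}_\Lambda(\tA)$ in \cite{CDZ,FuZh}. Since $X_{P[1]}=X_{\nu P[-1]}$, the character induces a homomorphism
\[
\varphi:\HH\longrightarrow\mathcal T_\Lambda .
\]

Let $\tau$ be the Auslander--Reiten translation of $\tA$. To a morphism $\theta:N\to\tau M$ attach representations $D,A,I$ by
\[
D=\Ker\theta,\qquad \tau A\oplus I\cong\Coker\theta,
\]
where $I$ is injective and $A$ has the same maximal projective summand as $M$. Put
\[
\varrho_{M,N}=u_{M\oplus N}-\sum_{\theta:N\to\tau M}v^{\Lambda((\bv m+\bv n)^*,\bv a^*)+\lr{\bv m-\bv a,\bv n}}\,u_Au_{D\oplus I[-1]}\in\HH .
\]

\begin{definition}[{\cite[Section 4]{FuZh}}]
Let $\mathfrak I$ be the two-sided ideal generated by all $\varrho_{M,N}$ with $M,N\in\tA$, and put $\Hcl=\HH/\mathfrak I$. Let $\HQ$ be the span in $\Hcl$ of the $u_{I[-1]\oplus M\oplus P[1]}$ with $M\in\A$. The \emph{exceptional subalgebra} is generated by $u_{I_1[-1]},\dots,u_{I_m[-1]}$ and the $u_M$ with $M\in\A$ exceptional. The \emph{composition subalgebra} is generated by $u_{I_1[-1]},\dots,u_{I_m[-1]}$ and $u_{S_1},\dots,u_{S_n}$.
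\end{definition}

Since $\A$ is closed in $\tA$ under subobjects, quotients and extensions, the rules \eqref{H1}--\eqref{H4} show that $\HQ$ is the subalgebra generated by the $u_{I_i[-1]}$ and all $u_M$ with $M\in\A$. For $n=m$ it is $\Hcl$.

\section{The direct sum formula}
In this section we check that $\varphi$ factors through $\Hcl$. This is \cite[Theorem 3.1]{FuZh}, where it is deduced from \cite[Theorem 7.4]{CDZ}. We prove it directly by exchanging two summations, as is done for the multiplication formulas of \cite{Hub,Rup2}.

\begin{proposition}\label{sum}
For all $M,N\in\tA$ we have $\varphi(\varrho_{M,N})=0$.
\end{proposition}

\begin{proof}
We use standard facts on hereditary algebras \cite{ARS}. The functor $\tau$ is left exact and has the right exact left adjoint $\tau^-$. If $M=M'\oplus P'$ with $P'$ a maximal projective summand, the counit maps $\tau^-\tau M$ isomorphically onto $M'$.

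Given $\theta:N\to\tau M$, let $K\subseteq M'$ be the image of its adjoint $\tau^-N\to M$. Then $M'/K\cong\tau^-\Coker\theta\cong\tau^-\tau A$, so $M/K\cong A$. A subrepresentation $U\subseteq M$ contains $K$ if and only if $\theta$ factors through $\tau U\hookrightarrow\tau M$. Hence, for $U\subseteq M$ and $W\subseteq N$,
\begin{equation}\label{count}
|\{\theta\mid K\subseteq U,\ W\subseteq D\}|=|\Hom(N/W,\tau U)|=|\Ext^1(U,N/W)|.
\end{equation}
Let $\Phi$ be the Coxeter transformation, so that $\lr{\alpha,\Phi\kappa}=-\lr{\kappa,\alpha}$ and $\ls{(\Phi\kappa)}=-\kappa^*$. As $A$ and $M$ have the same maximal projective summand, $\bv d-\bv i=\bv n-\Phi\bv k$, where $\bv k=\bv m-\bv a$.

Put $Y(\alpha,\beta)=v^{-\lr{\alpha,\beta}}X^{-\alpha^*-\ls\beta}$. Expanding with \eqref{form} gives
\begin{align*}
Y(\alpha,\beta)Y(\gamma,\delta)&=v^{\Lambda((\alpha+\beta)^*,(\gamma+\delta)^*)+2\lr{\alpha,\delta}}\,Y(\alpha+\gamma,\beta+\delta),\\
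Y(\alpha-\kappa,\beta-\Phi\kappa)&=v^{\lr{\kappa,\beta-\alpha+\kappa}}\,Y(\alpha,\beta),\\
\Lambda(\bv a^*,(\bv n-\Phi\bv k)^*)&=\Lambda(\bv a^*,(\bv m+\bv n)^*)-\lr{\bv k,\bv a}.
\end{align*}
By the definition of the character, $X_AX_{D\oplus I[-1]}$ is the sum of the products
\[
Y(\bv u-\bv k,\bv m-\bv u)\,Y(\bv w,\bv n-\bv w-\Phi\bv k)
\]
over $K\subseteq U\subseteq M$ and $W\subseteq D$. Multiply such a product by the power of $v$ attached to $\theta$ in $\varrho_{M,N}$. By the three identities, the result is $v^\epsilon Y_{U,W}$, where $Y_{U,W}=Y(\bv u+\bv w,\bv m+\bv n-\bv u-\bv w)$ and
\begin{align*}
\epsilon&=\lr{\bv k,\bv n}-\lr{\bv k,\bv a}+2\lr{\bv u-\bv k,\bv n-\bv w-\Phi\bv k}+\lr{\bv k,\bv m+\bv n-2\bv u-2\bv w+\bv k}\\
&=2\lr{\bv u,\bv n-\bv w}.
\end{align*}
This does not depend on $\theta$. By \eqref{count}, the sum in $\varrho_{M,N}$ is therefore mapped to
\[
\sum_{U,W}q^{\lr{\bv u,\bv n-\bv w}}|\Ext^1(U,N/W)|\,Y_{U,W}=\sum_{U,W}|\Hom(U,N/W)|\,Y_{U,W}.
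\]
The subrepresentations of $M\oplus N$ which project onto $U$ and meet $N$ in $W$ are the graphs of the morphisms $U\to N/W$. So the last sum is $X_{M\oplus N}$.
\end{proof}

\section{Realizations of quantum cluster algebras via Hall algebras}
In this section we prove that $\varphi$ is injective and deduce the main theorem.

\subsection{Multiplication by the initial variables}
For $1\le i\le m$ put $x_i=u_{I_i[-1]}=u_{P_i[1]}$ and $y_i=u_{S_i}$ in $\HH$. For $a\in\N^m$ put $x^a=x_1^{a_1}\cdots x_m^{a_m}$, and let $\HH_0$ be the span of these monomials. By \eqref{H1} we have $x_ix_j\doteq x_jx_i$, and every $u_{I[-1]}$ or $u_{P[1]}$ is a nonzero multiple of a monomial.

Order $\N^m$ by the sum of the coordinates, breaking ties lexicographically. Denote this well-order by $\prec$, and put
\[
\HH_\alpha=\sum_{\bv m\preceq\alpha}\HH_0u_M,\qquad \HH_{\prec\alpha}=\sum_{\bv m\prec\alpha}\HH_0u_M .
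\]
By \eqref{H3}, $u_Mx_i\in\HH_{\bv m}$, so these spaces are $\HH_0$-bimodules. By \eqref{H1}, the union of the $\HH_\alpha$ is $\HH$. The next lemma compares the two ways of moving $x_i$ past $u_M$, a device taken from \cite[Section 5]{CDZ}.

\begin{lemma}\label{lower}
\begin{enumerate}
\item If $\alpha_i>0$, then $x_i\HH_\alpha\subseteq\HH_{\prec\alpha}$.
\item For every vertex $j$ there are nonzero scalars $c,c'$ such that
\[
y_jx_j=c\,x^{R'e_j}+c'x^{Re_j}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $I=I_i$ in \eqref{H3} and $P=P_i$ in \eqref{H4}, and separate the term $f=0$. Put $\lambda=\Lambda(e_i,\bv m^*)$. Since $\bv i^*=e_i+B\bv i$, $\bv p^*=e_i$ and $\lr{\bv p,\bv m}=d_im_i$, we obtain from \eqref{form}
\begin{equation}\label{two}
u_Mx_i=q^{\lambda}x_iu_M+s,\qquad x_iu_M=q^{-\lambda-d_im_i}u_Mx_i+s'.
\end{equation}
Here $s$ and $s'$ collect the terms with $f\neq0$. These involve only proper subrepresentations and proper quotients of $M$, so $s,s'\in\HH_{\prec\bv m}$. Substituting the second equation into the first gives
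\[
(1-q^{-d_im_i})\,u_Mx_i=s+q^\lambda s'.
\]
If $m_i>0$, it follows that $u_Mx_i$, and hence $x_iu_M$, lies in $\HH_{\prec\bv m}$. As $x_ix^a\doteq x^ax_i$, this proves (1).

For (2), take $M=S_j$ and $i=j$. A nonzero map $S_j\to I_j$ has kernel $0$ and cokernel $I_j/S_j$. A nonzero map $P_j\to S_j$ has kernel $\rad P_j$ and cokernel $0$. By \eqref{rad}, $s\doteq x^{R'e_j}$ and $s'\doteq x^{Re_j}$.
\end{proof}

Let $\CC$ be the subalgebra of $\HH$ generated by $x_1,\dots,x_m,y_1,\dots,y_m$. The following lemma adapts Muller's argument \cite[Section 5]{Mul} to $\CC$-modules.

\begin{lemma}\label{arrow}
Let $i\to j$ be an arrow of $\tQ$, and let $t$ be an element of a left $\CC$-module. If $x_it=x_jt=0$, then $t=0$.
\end{lemma}

\begin{proof}
Suppose that $t\ne0$, and put $J(t)=\{k\mid x_kt=0\}$. Since the $x_k$ commute up to nonzero scalars, $J(x^at)\supseteq J(t)$. Replace $t$ by a nonzero element $x^at$ for which this set is as large as possible, and write $J=J(t)$. Now $J(x^at)=J$ whenever $x^at\ne0$. By induction on the degree of $x^a$, it follows that $x^at\neq0$ for every $a$ supported outside $J$.

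The full subquiver on $J$ is acyclic and contains an arrow. So it contains an arrow $k\to l$ such that no arrow leads from $l$ to a vertex of $J$. The monomial $x^{R'e_l}$ contains $x_k$ and hence annihilates $t$, whereas $Re_l$ is supported outside $J$. Lemma \ref{lower}(2) now gives the contradiction
\[
0=y_lx_lt=c'x^{Re_l}t\ne0.\qedhere
\]
\end{proof}

\subsection{Injectivity of the character}

\begin{theorem}\label{inj}
The homomorphism $\varphi:\HH\to\mathcal T_\Lambda$ is injective.
\end{theorem}

\begin{proof}
Otherwise, let $\alpha$ be least such that $\HH_\alpha$ contains a nonzero $t\in\Ker\varphi$. Then $\Ker\varphi\cap\HH_{\prec\alpha}=0$, so Lemma \ref{lower}(1) gives $x_it=0$ for all $i\in\supp\alpha$. By Lemma \ref{arrow}, no arrow joins two vertices of $\supp\alpha$. Hence the semisimple representation $S$ is the only one of dimension vector $\alpha$, and
\[
t=gu_S+t',\qquad g\in\HH_0,\quad t'\in\HH_{\prec\alpha}.
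\]
By Lemma \ref{lower}(1), we may take $g$ to be a combination of monomials $x^a$ with $a$ supported outside $\supp\alpha$. We have $g\ne0$ because $t\notin\HH_{\prec\alpha}$. As $\varphi(x^a)\doteq X^a$ and $\mathcal T_\Lambda$ is a domain, $\varphi(g)X_S\ne0$.

Since $\supp\alpha$ contains no arrow, \eqref{exp} shows that every exponent $\gamma$ of $\varphi(g)X_S$ satisfies $\gamma_i=-\alpha_i$ for all $i\in\supp\alpha$. On the other hand, if $\bv m\prec\alpha$, then $m_i<\alpha_i$ for some $i\in\supp\alpha$. For this $i$, again by \eqref{exp}, every exponent $\gamma$ of $\varphi(x^au_M)$ satisfies $\gamma_i\ge-m_i>-\alpha_i$. So $\varphi(g)X_S$ and $\varphi(t')$ have no exponent in common, and $\varphi(t)\neq0$. This is a contradiction.
\end{proof}

\subsection{The realization theorem}
Parts (2) and (3) below are the main theorem of \cite{FuZh}.

\begin{theorem}\label{main}
Let $Q$ be any finite acyclic valued quiver.
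\begin{enumerate}
\item The ideal $\mathfrak I$ is zero, and $\varphi$ embeds $\Hcl=\HH$ in $\mathcal T_\Lambda$.
\item The map $\varphi$ restricts to an isomorphism from the exceptional subalgebra onto $\Aq$. Its inverse sends $X_{M\oplus I[-1]}$ to $u_{M\oplus I[-1]}$ for every rigid $M\in\A$ and every injective $I\in\tA$.
\item If $Q$ is of Dynkin type, then $\varphi$ restricts to an isomorphism $\HQ\cong\Aq$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition \ref{sum} and Theorem \ref{inj}.

By Theorem \ref{rupel}, the injective homomorphism $\varphi$ sends the generators of the exceptional subalgebra to generators of $\Aq$. If $M$ is rigid, then $u_{M\oplus I[-1]}$ is a multiple of a product of these generators, by \eqref{H1} and \eqref{H2}. This proves (2).

In Dynkin type the Auslander--Reiten quiver of $\A$ is finite and has no oriented cycles \cite{ARS}. So the indecomposable summands of any $M\in\A$ can be listed as $M_1,\dots,M_r$ with $\Ext^1(M_k,M_l)=0$ for $k\le l$. Each $M_k$ is then exceptional, and $u_M\doteq u_{M_1}\cdots u_{M_r}$ by \eqref{H2}. Hence the exceptional subalgebra is all of $\HQ$, and (3) follows from (2).
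\end{proof}

\begin{remark}
The vertex $l$ in the proof of Lemma \ref{arrow} may be frozen. This is harmless, because $\HQ$ is by definition a subalgebra of a quotient formed over the whole of $\tQ$.
\end{remark}

\section{Standard monomials and arbitrary acyclic quivers}
In this section we show that Theorem \ref{main}(3) holds without the Dynkin hypothesis. We also recover the two descriptions which accompany the main theorem in \cite{FuZh}: the exceptional subalgebra is the composition subalgebra, and in Dynkin type the rigid objects give a basis.

\subsection{Standard monomials}
Put $y^\alpha=y_1^{\alpha_1}\cdots y_m^{\alpha_m}$. Following \cite{BFZ,BZ}, we call $x^ay^\alpha$ \emph{standard} if $a_i\alpha_i=0$ for all $i$. The symbol $\le$ denotes the coordinatewise order.

\begin{lemma}\label{span}
We have $\HH=\CC$. A word in the $x_i$ and $y_i$ in which each $y_i$ occurs $\beta_i$ times is a linear combination of standard monomials $x^ay^\alpha$ with $\alpha\le\beta$.
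\end{lemma}

\begin{proof}
We prove $u_M\in\CC$ by induction on $\bv m$, so assume that $\HH_{\prec\bv m}\subseteq\CC$. If $\supp\bv m$ contains no arrow, then $u_M\doteq y^{\bv m}$ by \eqref{H2}. If it contains an arrow $i\to j$, then $x_i$ and $x_j$ annihilate the class of $u_M$ in the left $\CC$-module $\HH/\CC$, by Lemma \ref{lower}(1). By Lemma \ref{arrow}, this class is zero.

By \eqref{two} and Lemma \ref{lower}(2), $y_jx_i\doteq x_iy_j$ for $i\ne j$, while $y_jx_j$ and $x_jy_j$ lie in $\HH_0$. Next consider the relation $\varrho_{S_j,S_k}=0$. The zero morphism contributes a nonzero multiple of $y_jy_k$. A nonzero $\theta:S_k\to\tau S_j$ has $D=0$ and $A=S_j/K=0$, so it contributes an element of $\HH_0$. Thus $y_jy_k$ and $y_ky_j$ are both nonzero multiples of $u_{S_j\oplus S_k}$ modulo $\HH_0$.

Consequently, modulo words that have lost some of their letters $y_i$, the letters of a word can be reordered up to a nonzero scalar, and a word containing both $x_j$ and $y_j$ vanishes. Induction on $\sum_i\beta_i$ finishes the proof.
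\end{proof}

The next lemma is a variant of the leading term argument of \cite{BFZ,BZ}. Let $J$ be a set of vertices such that $i\in J$ and $i\to j$ imply $j\in J$. A translation-invariant total order $\lhd$ on $\Z^m$ is \emph{adapted} to $J$ if $Be_i\rhd0$ for $i\in J$ and $Be_i\lhd0$ for $i\notin J$. Such orders exist because $B$ is invertible over $\mathbb Q$: take the lexicographic order in the basis of $\mathbb Q^m$ formed by the appropriately signed vectors $\pm Be_i$. Put
\[
\gamma_J(a,\alpha)=a-\alpha+\sum_{i\in J}\alpha_iRe_i+\sum_{i\notin J}\alpha_iR'e_i .
\]

\begin{lemma}\label{lead}
Let $\lhd$ be adapted to $J$, and let $t$ be a nontrivial linear combination of standard monomials. Then $\varphi(t)\ne0$, and its lowest exponent is the lowest of the vectors $\gamma_J(a,\alpha)$ for which $x^ay^\alpha$ occurs in $t$. In particular, the standard monomials form a basis of $\HH$.
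\end{lemma}

\begin{proof}
We have $\varphi(y_i)=X^{-e_i+Re_i}+X^{-e_i+R'e_i}$, and the second exponent minus the first is $Be_i$. Lowest exponents add under multiplication, so that of $\varphi(x^ay^\alpha)$ is $\gamma=\gamma_J(a,\alpha)$. It remains to see that $\gamma$ determines the standard monomial.

The coordinate $\gamma_l$ is $a_l-\alpha_l$ plus a combination of certain $\alpha_i$. For $l\in J$ these have $i\in J$ and $i\to l$. For $l\notin J$ they have $i\notin J$ and $l\to i$. Since $a_l-\alpha_l$ determines both $a_l$ and $\alpha_l$, we recover $(a,\alpha)$ by induction, along the arrows inside $J$ and against the arrows outside $J$. The last assertion follows from Lemma \ref{span}.
\end{proof}

\begin{proposition}\label{tri}
For $M\in\tA$, the element $u_M$ is a nonzero multiple of $y^{\bv m}$ plus a linear combination of standard monomials $x^ay^\alpha$ with $\alpha\le\bv m$ and $\alpha\neq\bv m$.
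\end{proposition}

\begin{proof}
Let $x^ay^\alpha$ be a standard monomial occurring in $u_M$. Fix a vertex $k$, and let $J$ consist of $k$ and the vertices that can be reached from it by a path. Order $\Z^m$ by the $k$-th coordinate, breaking ties by an order adapted to $J$. The new order is still adapted to $J$. Indeed, $(Be_i)_k>0$ only if $k\to i$, in which case $i\in J$, and $(Be_i)_k<0$ only if $i\to k$, in which case $i\notin J$. The $k$-th coordinate of $\gamma_J(a,\alpha)$ is $a_k-\alpha_k$. By Lemma \ref{lead} and \eqref{exp}, $a_k-\alpha_k\ge-m_k$. As $a_k\alpha_k=0$, we get $\alpha_k\le m_k$. Hence $\alpha\le\bv m$.

To isolate the terms with $\alpha=\bv m$ we compare lowest and highest exponents, as in \cite{Qin2}. Let $\lhd$ be adapted to the set of all vertices; its opposite is adapted to the empty set. The exponents \eqref{exp} can be written as $-\bv m^*+B(\bv m-\bv u)=-\ls{\bv m}-B\bv u$. So the lowest is $-\bv m^*$ and the highest is $-\ls{\bv m}$. The only standard monomial with lowest exponent $-\bv m^*$ is $y^{\bv m}$, which therefore occurs in $u_M$. If $x^ay^{\bv m}$ occurs, then Lemma \ref{lead}, applied to both orders, gives $a-\bv m^*\unrhd-\bv m^*$ and $a-\ls{\bv m}\unlhd-\ls{\bv m}$. Thus $a=0$.
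\end{proof}

\subsection{Realizing quantum cluster algebras by the whole Hall algebra}

\begin{theorem}\label{all}
For every finite acyclic valued quiver $Q$, the composition subalgebra and the exceptional subalgebra both equal $\HQ$. Hence $\varphi$ restricts to an isomorphism $\HQ\cong\Aq$.
\end{theorem}

\begin{proof}
If $M\in\A$, then by Proposition \ref{tri} the expansion of $u_M$ involves no $y_k$ with $k>n$. So $\HQ$ is contained in the composition subalgebra, which lies in the exceptional subalgebra because simple representations are exceptional. The last assertion follows from Theorem \ref{main}(2).
\end{proof}

\begin{corollary}
For each $\alpha\in\N^n$, choose any representation $M_\alpha\in\A$ of dimension vector $\alpha$. Then the elements $u_{M_\alpha\oplus I[-1]}$, with $I\in\tA$ injective and $\Hom(M_\alpha,I)=0$, form a basis of $\HQ$. Their characters form a basis of $\Aq$.
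\end{corollary}

\begin{proof}
By Theorem \ref{all} and Lemmas \ref{span} and \ref{lead}, the standard monomials $x^ay^\alpha$ with $\alpha\in\N^n$ form a basis of $\HQ$. Up to nonzero scalars, the given elements are the $x^au_{M_\alpha}$, indexed by the same pairs $(a,\alpha)$. By Proposition \ref{tri} and Lemma \ref{span}, $x^au_{M_\alpha}$ is a nonzero multiple of $x^ay^\alpha$ plus standard monomials of smaller degree in the $y_i$. Induction on that degree gives the first assertion, and Theorem \ref{all} gives the second.
\end{proof}

\begin{remark}
In Dynkin type, each $\alpha$ is the dimension vector of exactly one rigid representation. Choosing it gives the basis of \cite[Theorem 4.10]{FuZh}. In rank two, bases of characters with arbitrary representatives were found by Ding and Sheng \cite{DS}.
\end{remark}

\end{document}
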